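\documentclass[leqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}

\title[Level sets and the centered maximal operator]{A level set proof of the sharp variation bound for the \\ centered maximal operator on step functions with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagelstein, Kosz, and Stempak showed that the centered Hardy--Littlewood maximal operator $M$, on $\RR$ or on $\ZZ$, satisfies
\[
\Var(Mf)\le \Var(f)-\frac12\big||f(\infty)|-|f(-\infty)|\big|
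\]
whenever $f$ is a step function whose bounded nonzero pieces are separated by gaps. We give a short and self-contained proof of this theorem by counting the components of the sets $\{Mf>\lambda\}$. We also observe that the displayed inequality, conjectured for all functions of bounded variation, is equivalent to the older conjecture $\Var(Mf)\le\Var(f)$.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The regularity theory of maximal operators goes back to Kinnunen's work \cite{Kin} on Sobolev spaces. On the real line its basic endpoint problem is to compare the variation of a maximal function with that of the original function. Aldaz and P\'erez L\'azaro \cite{AP} showed that the uncentered Hardy--Littlewood operator never increases the variation. For the centered operator $M$, Kurka \cite{Kur} obtained $\Var(Mf)\le C\Var(f)$ with a large absolute constant $C$, and it is an open problem whether
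\begin{equation} \label{eq:old}
\Var(Mf)\le\Var(f), \qquad f\in\BV(\RR).
\end{equation}
Bilz and Weigt \cite{BW} verified \eqref{eq:old} for indicator functions. Recently, Carneiro and Weigt \cite{CW} found a short proof of that case which applies to all radially decreasing kernels. Hagelstein, Kosz, and Stempak \cite{HKS} conjectured the refined inequality
\begin{equation} \label{eq:new}
\Var(Mf)\le\Var(f)-\frac12\big||f(\infty)|-|f(-\infty)|\big|, \qquad f\in\BV(\RR),
\end{equation}
and established it for step functions with gaps between pieces of arbitrary heights. The purpose of this note is to give a simpler proof of their theorem.

For $f$ locally integrable on $\RR$ and $F$ defined on $\ZZ$ we write
\[
Mf(x)\coloneqq\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f|
\quad\text{and}\quad
MF(n)\coloneqq\sup_{m\ge0}\frac1{2m+1}\sum_{|j-n|\le m}|F(j)|.
\]
In both settings $\Var(h)$ is the supremum of $\sum_i|h(x_i)-h(x_{i-1})|$ over all finite increasing sequences in the domain of $h$, and $\BV(\RR)$ consists of the functions on $\RR$ with finite variation.

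\begin{theorem}[{\cite[Theorem~1.1]{HKS}}] \label{T1}
Let $K\ge1$, let $t_0<t_1<\dots<t_K$ be real numbers, and let $a,b,\alpha_1,\dots,\alpha_K\in\CC$ satisfy the separation condition $\alpha_k\alpha_{k+1}=0$, $1\le k<K$. Then for
\[
f\coloneqq a\ind{(-\infty,t_0)}+\sum_{k=1}^K\alpha_k\ind{[t_{k-1},t_k)}+b\ind{[t_K,\infty)}
\]
we have
\begin{equation} \label{eq:R}
\Var(Mf)\le\Var(f)-\frac12\big||a|-|b|\big|.
\end{equation}
If $t_0,\dots,t_K$ are integers and $F$ is the restriction of $f$ to $\ZZ$, then also
\begin{equation} \label{eq:Z}
\Var(MF)\le\Var(F)-\frac12\big||a|-|b|\big|.
\end{equation}
\end{theorem}

The arguments of \cite{BW} and \cite{CW} do not give Theorem~\ref{T1}. They treat one gap at a time and rely on the equality $Mf=f$ inside the pieces, which fails when a low piece lies near a high one; see also \cite[Example~1.8]{BW}. The proof in \cite{HKS} classifies the local maxima of $Mf$, moves each of them to a special position, and estimates the drops to the adjacent local minima. It ends with a case analysis depending on the shape of $Mf$ before the first maximum and on the relative size of $a$ and $\alpha_1$.

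We work with one level $\lambda$ at a time and never locate the extrema of $Mf$. This has two advantages. First, finitely many levels may be ignored, and this removes all degenerate configurations. Second, the tails of $f$ enter the count only through the unbounded component of $\{Mf>\lambda\}$, so the final case analysis disappears. The bounded components are counted with the help of an explicit minorant of $Mf$, whose variation is estimated by one differentiation.

Several ingredients come from earlier work. That intervals made of whole pieces are the relevant ones is the insight of \cite[Lemma~3.1]{HKS}, and our functions $g_{I_k}$ are the functions $\alpha_kT_{I_k}$ of \cite[Lemma~3.2]{HKS}. Charging the variation to individual pieces goes back to Bober, Carneiro, Hughes, and Pierce \cite{BCHP} and, in sharp form, to Madrid \cite[Section~2]{Mad}. Our minorant has the same form as the maximal function of a finite sum of Dirac masses, an object studied by Melas \cite{Mel}. Level sets were used to bound the variation of uncentered maximal functions by Weigt \cite{Wei}. No result from these papers is assumed below.

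Throughout, $|I|$ and $c(I)$ stand for the length and the midpoint of a bounded interval $I$, and \emph{component} means connected component.

\section{Reductions} \label{S2}

We first deduce \eqref{eq:Z} from \eqref{eq:R} by the extension argument used in \cite{BW} and \cite{HKS}. The translate $\tilde f\coloneqq f(\cdot+\frac12)$ equals $F(n)$ on $[n-\frac12,n+\frac12)$, so $\Var(\tilde f)=\Var(F)$. Fix $n\in\ZZ$ and consider the average of $|\tilde f|$ over $(n-r,n+r)$. At the radii $r=m+\frac12$, $m=0,1,\dots$, it equals the averages defining $MF(n)$. It is constant for $r\le\frac12$, and between two consecutive such radii it has the form $C_1+C_2/r$, hence is monotone. Thus $MF(n)=M\tilde f(n)$, and so $\Var(MF)\le\Var(M\tilde f)$.

It remains to prove \eqref{eq:R}. Since $M|f|=Mf$ and $\Var(|f|)\le\Var(f)$, we assume $f\ge0$. By symmetry we also assume $a\ge b$; note that $\Var(f)$ is the sum of the sizes of the jumps, whichever way the half-open intervals are oriented. Put
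\[
s\coloneqq\frac{a+b}2 \quad\text{and}\quad \mu\coloneqq\min\{a,\alpha_1\}.
\]
We have $|a-\alpha_1|=a+\alpha_1-2\mu$ and $|\alpha_K-b|\ge\alpha_K-b$, while $|\alpha_k-\alpha_{k+1}|=\alpha_k+\alpha_{k+1}$ by the separation condition. Summation gives $\Var(f)\ge2\sum_k\alpha_k-2\mu+a-b$. Therefore it suffices to show that
\begin{equation} \label{eq:goal}
\Var(Mf)\le2\sum_{k=1}^K\alpha_k-2\mu+\frac{a-b}2.
\end{equation}

\section{Proof of Theorem~\ref{T1}} \label{S3}

The sets $E_\lambda\coloneqq\{Mf>\lambda\}$ are open, because $Mf$ is a supremum of continuous functions. Moreover,
\begin{equation} \label{eq:tails}
Mf\ge s,\qquad \limsup_{x\to-\infty}Mf(x)\le a,\qquad \limsup_{x\to\infty}Mf(x)\le s.
\end{equation}
The first bound follows by letting $r\to\infty$. For the other two, consider any average of $f$ centered at $x$. The interval $[t_0,t_K]$ contributes $O(1/|x|)$ to it as $|x|\to\infty$, uniformly in the radius. The two tails together contribute at most $a$, and at most $s$ if $x>t_K$.

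We call the intervals $(t_i,t_j)$, $0\le i<j\le K$, \emph{blocks}, and we write $I_k\coloneqq(t_{k-1},t_k)$. The shortest interval centered at $x$ and containing a block $I$ has length $d_I(x)\coloneqq|I|+2|x-c(I)|$. Define
\[
g_I(x)\coloneqq\frac1{d_I(x)}\int_If
\quad\text{and}\quad
g\coloneqq\max_{I\text{ a block}}g_I.
\]
Then $g\le Mf$, and $g_I(c(I))$ is the average of $f$ over $I$. For $\lambda>0$ the set $\{g>\lambda\}$ is a finite union of bounded open intervals. Let $N(\lambda)$ be the number of its components.

\begin{lemma} \label{L1}
We have $\int_0^\infty 2N(\lambda)\,d\lambda=\Var(g)\le2\sum_{k=1}^K\alpha_k$.
\end{lemma}

\begin{proof}
Each $g_I$ is either zero or the reciprocal of a positive continuous function with two linear pieces. Hence $g$ is continuous, and $\RR$ splits into finitely many intervals on each of which $g$ is monotone and coincides with a single $g_I$. The variation of $g$ over such an interval is the measure of the set of levels crossed there. Since almost every level $\lambda>0$ is crossed $2N(\lambda)$ times in total, the equality follows.

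If $I_k\subseteq I$, then $d_{I_k}\le d_I$. Thus, outside a finite set, every block $I$ satisfies
\[
|g_I'|=\sum_{k:\,I_k\subseteq I}\frac{2\alpha_k|I_k|}{d_I^2}
\le\sum_{k=1}^K\frac{2\alpha_k|I_k|}{d_{I_k}^2}=\sum_{k=1}^K|g_{I_k}'|.
\]
The same bound therefore holds for $|g'|$. Finally, $\int_\RR|g_{I_k}'|=2\alpha_k$, because $g_{I_k}$ rises from $0$ to $\alpha_k$ and then falls back to $0$.
\end{proof}

The next lemma shows that $g$ detects all bounded components of $E_\lambda$. We call $\lambda>0$ \emph{regular} if $\lambda\notin\{a,b,s,\alpha_1,\dots,\alpha_K\}$.

\begin{lemma} \label{L2}
If $\lambda$ is regular, then every bounded component of $E_\lambda$ meets $\{g>\lambda\}$.
\end{lemma}

\begin{proof}
Let $(y,z)$ be such a component. Then $y,z\notin E_\lambda$, so $\lambda>s$ by \eqref{eq:tails} and regularity. Consider the continuous function
\[
\Phi(p,q)\coloneqq\int_p^q(f-\lambda)
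\quad\text{on}\quad
D\coloneqq\Big\{(p,q)\in\RR^2: p\le q,\ y\le\frac{p+q}2\le z\Big\}.
\]
It takes a positive value, since $(y,z)\subseteq E_\lambda$. Also, $\Phi(p,q)=(s-\lambda)(q-p)+O(1)\to-\infty$ as $q-p\to\infty$ in $D$. Hence $\Phi$ attains a positive maximum at some $(p,q)\in D$. Positivity gives $p<q$ and $\frac{p+q}2\in E_\lambda$, so $y<\frac{p+q}2<z$ and the maximum lies in the interior of $D$.

If $p\notin\{t_0,\dots,t_K\}$, then $\partial_p\Phi(p,q)=\lambda-f(p)\ne0$, which is impossible at an interior maximum. The same reasoning applies to $q$. Thus $p$ and $q$ are the endpoints of a block. The average of $f$ over this block exceeds $\lambda$, and so $g(\frac{p+q}2)>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\lambda$ be regular. Since $g\le Mf$, each component of $\{g>\lambda\}$ lies in a single component of $E_\lambda$, and by Lemma~\ref{L2} each bounded component of $E_\lambda$ contains at least one of them. If $\lambda<\mu$, then one of them lies in an unbounded component, because $Mf\ge\mu$ on $(-\infty,t_1)$ and $g(c(I_1))\ge\alpha_1\ge\mu$. Hence $E_\lambda$ has at most $N(\lambda)-\ind{(0,\mu)}(\lambda)$ bounded components.

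By \eqref{eq:tails}, the set $E_\lambda$ equals $\RR$ for $\lambda<s$, is bounded above for $\lambda>s$, and is bounded for $\lambda>a$. So at most one of its components is a half-line, and this can happen only for $s<\lambda<a$. Counting endpoints, we obtain
\[
\Var(\ind{E_\lambda})\le2N(\lambda)-2\cdot\ind{(0,\mu)}(\lambda)+\ind{(s,a)}(\lambda).
\]
Consequently, for any $x_0<\dots<x_n$,
\begin{align*}
\sum_{i=1}^n|Mf(x_i)-Mf(x_{i-1})|
&=\int_0^\infty\sum_{i=1}^n|\ind{E_\lambda}(x_i)-\ind{E_\lambda}(x_{i-1})|\,d\lambda\\
&\le\int_0^\infty2N(\lambda)\,d\lambda-2\mu+(a-s).
\end{align*}
Since $a-s=\frac{a-b}2$, Lemma~\ref{L1} gives \eqref{eq:goal}.
\end{proof}

\section{Further comments} \label{S4}

We close with two observations, neither of which is needed for Theorem~\ref{T1}.

First, the separation condition played no role in Section~\ref{S3}. Thus \eqref{eq:goal} holds for all $\alpha_1,\dots,\alpha_K\ge0$ and $a\ge b\ge0$. It is an equality when $K=1$ and $\alpha_1\ge a$, which is the example used in \cite[Section~4]{HKS} to show that the constants in \eqref{eq:new} cannot be improved. Without gaps, however, $\sum_k\alpha_k$ may be much larger than $\Var(f)$, so our argument does not settle \eqref{eq:old}.

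Second, for the full class $\BV(\RR)$ the additional term in \eqref{eq:new} can be obtained by truncation. We have not seen this recorded elsewhere.

\begin{proposition} \label{P1}
The conjectures \eqref{eq:old} and \eqref{eq:new} are equivalent.
\end{proposition}

\begin{proof}
Clearly \eqref{eq:new} implies \eqref{eq:old}. Assume \eqref{eq:old} and take $f\in\BV(\RR)$. As before, we may suppose that $f\ge0$ and that $a\coloneqq f(-\infty)$ and $b\coloneqq f(\infty)$ satisfy $a\ge b$. Let $f_R\coloneqq f\ind{[-R,R]}$. Since $Mf_R$ vanishes at $\pm\infty$, for any $x_0<\dots<x_n$ we have
\[
Mf_R(x_0)+\sum_{i=1}^n|Mf_R(x_i)-Mf_R(x_{i-1})|+Mf_R(x_n)\le\Var(Mf_R)\le\Var(f_R).
\]
Here $\Var(f_R)\le\Var(f)+f(-R)+f(R)$, and $Mf_R$ increases to $Mf$ pointwise as $R\to\infty$. Hence
\[
\sum_{i=1}^n|Mf(x_i)-Mf(x_{i-1})|\le\Var(f)+a+b-Mf(x_0)-Mf(x_n).
\]
Large radii give $Mf(x_n)\ge\frac{a+b}2$, and small radii give $\liminf_{x\to-\infty}Mf(x)\ge a$. Adding a new leftmost point does not decrease the sum. Sending this point to $-\infty$, we conclude that $\Var(Mf)\le\Var(f)-\frac{a-b}2$.
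\end{proof}

\end{document}
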